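# Tilting the travelling wave: a short proof of the sharp interface limit for the bistable porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alfaro and Hilhorst on generation and motion of interfaces for $u_t=\varepsilon\Delta u^m+\varepsilon^{-1}f(u)$ with bistable $f$. Both barriers for the motion are obtained by adding $\pm\varepsilon^2(u-a)$ to the phase-plane trajectory of the travelling wave, where $a$ is the unstable zero of $f$. The proof covers all $m>1$ and gives a layer of thickness $O(\varepsilon|\ln\varepsilon|)$ on both sides of the interface. One clause of the original statement, the bound $u\ge 1-2\varepsilon$, is false at the stated starting time. We show this, and prove that bound from the optimal starting time.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain and let $m>1$. Let $u^\varepsilon$ be the weak solution of

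$$
u_t=\varepsilon\Delta u^m+\varepsilon^{-1}f(u)\ \text{ in }\Omega,\qquad \partial_\nu u^m=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0. \tag{P}
$$

We make the assumptions of [1].

- The function $f$ is smooth and has exactly three zeros $0<a<1$. The numbers
$$\gamma=-f'(0),\qquad \mu=f'(a),\qquad \beta=-f'(1),\qquad \int_0^1s^{m-1}f(s)\,ds$$
are positive.
- The datum $u_0\in C^2(\overline\Omega)$ is nonnegative and compactly supported in $\Omega$. The set $\Gamma_0=\{u_0=a\}$ is a smooth closed hypersurface enclosing $\{u_0>a\}$, and $\nabla u_0\neq0$ on $\Gamma_0$.

Let $c>0$ be the speed of the travelling wave recalled in Section 2. Let $\Gamma_t$ move from $\Gamma_0$ with outward normal velocity $c$. As in [1], fix $T>0$ smaller than the first time at which $\Gamma_t$ ceases to be a smooth hypersurface inside $\Omega$. Write $\Omega_t^{(1)}$ and $\Omega_t^{(0)}$ for the parts of $\Omega$ inside and outside $\Gamma_t$. Put

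$$\ell=\varepsilon|\ln\varepsilon|,\qquad t^\varepsilon=\ell/\mu .$$

**Theorem 1.** *Let $m>1$. There is $\mathcal C>0$ such that, for every $\eta>0$, all sufficiently small $\varepsilon$ and all $t\in[t^\varepsilon,T]$:*

1. *$0\le u^\varepsilon\le1+\eta$ in $\Omega$;*
2. *$u^\varepsilon\le\eta$ at the points of $\Omega_t^{(0)}$ with $\operatorname{dist}(x,\Gamma_t)\ge\mathcal C\ell$;*
3. *$u^\varepsilon\ge1-\eta$ at the points of $\Omega_t^{(1)}$ with $\operatorname{dist}(x,\Gamma_t)\ge\mathcal C\ell$;*
4. *$u^\varepsilon\ge1-2\varepsilon$ at the points in 3, if $t\ge(\mu^{-1}+\beta^{-1})\ell$.*

### Previous results, and a necessary correction

Feireisl [9] studied this singular limit in $\mathbb R^N$. Hilhorst, Kersner, Logak and Mimura [12] treated Fisher–KPP reactions with convex initial support. Alfaro and Hilhorst [2] proved generation of interface for $m\ge2$, using the method of Alfaro, Hilhorst and Matano [3]. Du, Gárriz and Quirós [8] obtained precise large-time asymptotics in $\mathbb R^N$ for the unscaled equation with a fixed datum.

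The best result I know for (P) is Theorem 1.1 of Alfaro and Hilhorst [1], and I know of no later proof of it. (I refer throughout to the arXiv version.) For $m\ge2$ it asserts three things:

- part 1 above;
- part 2, with an arbitrary fixed distance $\alpha_0>0$ in place of $\mathcal C\ell$;
- the bound in part 4, for all $t\ge t^\varepsilon$.

The last assertion is false as stated. For example, if $\max u_0<1$ and $\beta<\mu$, comparison with the ODE gives $1-u^\varepsilon(\cdot,t^\varepsilon)\ge \mathrm{const}\cdot\varepsilon^{\beta/\mu}\gg\varepsilon$ everywhere. In fact it fails for all admissible $f$ and $u_0$.

**Proposition 2.** *Let $0<\theta<\mu^{-1}+\beta^{-1}$ and $R>0$. For small $\varepsilon$, at time $t=\theta\ell$ we have $u^\varepsilon<1-2\varepsilon$ at every point of $\Omega_t^{(1)}$ at distance $R\ell$ from $\Gamma_t$.*

The error is in the proof of [1, Lemma 4.1], which omits the time the ODE needs to come within $\varepsilon$ of a stable zero. There are two natural repairs: keep the time $t^\varepsilon$ and use $1-\eta$, or keep $1-2\varepsilon$ and start later. Theorem 1 proves both, and the constant $\mu^{-1}+\beta^{-1}$ is optimal. It also removes the two limitations discussed in [1, Remarks 1.2 and 1.3], namely the $O(1)$ outer thickness and the condition $m\ge2$.

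### What is simpler

The proof in [1] imports the generation barriers of [2], which rest on second-derivative estimates for the ODE flow from [3]. Its subsolution for the motion uses the behaviour of the wave at its free boundary, and requires estimating four error terms in three regions. Its supersolution is a separate construction. That construction uses two further families of waves from [13], a second moving interface, and comparison in a moving subdomain.

None of these ingredients is used here. We make two short computations, each of which gives an upper and a lower barrier at once.

- **Generation.** The barriers are a spatially constant solution plus or minus an exponential.
- **Motion.** Write the wave as $(U^m)'=-p(U)$ and replace $p(s)$ by $p(s)\pm\varepsilon^2(s-a)$. The required inequality holds because $f(s)$ has the sign of $s-a$ on $(0,1)$.

The explicit tilt of $p$ is the main new step. The surrounding ideas are classical: the two-stage scheme [3, 6], waves composed with a distance function [5, 6], phase-plane comparison [10, 11], exponential barriers, and approximation by positive solutions [15].

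## 2. Preliminaries

Throughout, $\varepsilon$ is small, and $C,\kappa$ denote positive constants independent of $\varepsilon$. Besides textbook ODE and parabolic theory, we use only the two facts that define $u^\varepsilon$ and $c$.

**Well-posedness** (see [4, 7, 15]). Problem (P) has a unique bounded nonnegative weak solution. It is continuous, and ordered data give ordered solutions.

**The wave** (Hosono [13]). There are a unique speed $c>0$ and a profile $U$ on a half-line $(-\infty,\omega)$ such that

$$(U^m)''+cU'+f(U)=0,\qquad U'<0,$$

and $(U,(U^m)')$ tends to $(1,0)$ at $-\infty$ and to $(0,0)$ at $\omega$.

### The ODE

Let $y(t;\xi)$ solve $\varepsilon y'=f(y)$ with $y(0)=\xi$. Put $M=2+\max u_0$ and

$$y_0=y(\cdot\,;a-\ell),\qquad y_1=y(\cdot\,;a+\ell),\qquad y_M=y(\cdot\,;M).$$

The function $\frac1{f(s)}-\frac1{\mu(s-a)}-\frac1{\beta(1-s)}$ is bounded on $(a,1)$. Hence, uniformly in $\xi\in(a,1)$ and $t\ge0$, the value $y=y(t;\xi)$ satisfies

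$$
\frac t\varepsilon=\int_\xi^y\frac{ds}{f(s)}=\frac1\mu\ln\frac{y-a}{\xi-a}+\frac1\beta\ln\frac{1-\xi}{1-y}+O(1). \tag{1}
$$

For $\xi=a+\ell$ this gives $1-y_1\le C|\ln\varepsilon|^{-\beta/\mu}e^{-\beta(t-t^\varepsilon)/\varepsilon}$. The same integration on $(0,a)$ and on $(1,M]$ gives $y_0\le C|\ln\varepsilon|^{-\gamma/\mu}e^{-\gamma(t-t^\varepsilon)/\varepsilon}$ and $y_M-1\le Ce^{-\beta t/\varepsilon}$. Thus, uniformly in $t\ge 0$ as $\varepsilon\to0$,

$$
\max(1-y_1,\ y_M-1)\le o(1)\,e^{-\beta(t-t^\varepsilon)/\varepsilon},\qquad y_0\le o(1)\,e^{-\gamma(t-t^\varepsilon)/\varepsilon}. \tag{2}
$$

### The distance function

The parallel hypersurfaces $\Gamma_t$, for $t$ in a neighbourhood of $[0,T]$, foliate an open subset of $\Omega$. The function equal to $ct$ on $\Gamma_t$ is smooth there and has gradient of length one. For a small $r>0$, compose it with a smooth function that has slope in $[0,1]$, is the identity on $[-r,cT+r]$, and is constant on each side of $[-2r,cT+2r]$. Extend the result by constants.

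This gives $\rho\in C^\infty(\overline\Omega)$, constant near $\partial\Omega$, with $|\nabla\rho|\le1$. For $0\le t\le T$ put

$$d(x,t)=\rho(x)-ct .$$

Then $d<0$ in $\Omega_t^{(1)}$ and $d>0$ in $\Omega_t^{(0)}$, and

$$
|\nabla\rho|=1\quad\text{and}\quad |d|=\operatorname{dist}(x,\Gamma_t)\qquad\text{wherever }|d|\le r. \tag{3}
$$

So the two regions in Theorem 1 are $\{d\ge\mathcal C\ell\}$ and $\{d\le-\mathcal C\ell\}$. Since $\nabla u_0\ne0$ on $\Gamma_0$, we also have

$$
\kappa\le (a-u_0)/\rho\le C\qquad\text{on }\overline\Omega\setminus\Gamma_0. \tag{4}
$$

### Reduction to classical solutions

Let $v$ be smooth and constant near $\partial\Omega$, with $u_0<v\le u_0+\varepsilon$. **From now on, $u$ is the solution of (P) with datum $v$.** By comparison,

$$0<y(t;\min v)\le u\le y_M\le M,\qquad u^\varepsilon\le u .$$

For fixed $\varepsilon$ and $v$, the equation is uniformly parabolic in this range, so $u\in C^{2,1}(\overline\Omega\times[0,T])$ [14, Ch. V]. Integrating the equations over $\Omega$ and applying Gronwall's lemma gives

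$$\|u(t)-u^\varepsilon(t)\|_{L^1}\le e^{Ct/\varepsilon}\|v-u_0\|_{L^1}.$$

All constants and smallness conditions below are independent of $v$. Letting $v\to u_0$ with $\varepsilon$ fixed, our bounds for $u$ in the two regions therefore pass to $u^\varepsilon$, first almost everywhere and then everywhere by continuity.

Put $Lw=\varepsilon w_t-\varepsilon^2\Delta w^m-f(w)$, so that $Lu=0$. Our barriers will be continuous functions of $(\rho(x),t)$ that are $C^{2,1}$ where they are positive. For such $w$ we use the following form of the maximum principle.

**Contact principle.** *Fix a sign. Suppose that $\pm(w-u)>0$ on $\overline\Omega$ at time $t_0$, and that $\pm Lw>0$ at every later point where $w=u$. Then $\pm(w-u)>0$ on $\overline\Omega\times[t_0,T]$.*

Indeed, at a first contact point we have $w=u>0$ and $\pm(w-u)_t\le0$, and $h=\pm(w^m-u^m)$ has a spatial minimum. There $\nabla h=0$, even on $\partial\Omega$, because $\partial_\nu h=0$. The Hessian of $h$ is thus nonnegative on a half-space of directions, hence on all directions. This gives $\pm Lw\le\pm Lu=0$, a contradiction.

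In particular, nothing needs to be checked where a barrier vanishes.

## 3. Generation

**Lemma 3.** *There is $K>0$ such that, for all $\xi\in(0,1)$ and $b\in\mathbb R$:*

- *if $v\le\xi$ on $\{\rho\ge b\}$, then $u\le y(t;\xi)+Me^{(Kt-\rho+b)/\varepsilon}$;*
- *if $v\ge\xi$ on $\{\rho\le b\}$, then $u\ge y(t;\xi)-Me^{(Kt+\rho-b)/\varepsilon}$.*

*Proof.* Write the right-hand sides as $w=y\pm g$. At $t=0$ we have $\pm(w-u)>0$: this follows from the hypothesis on the stated set, and from $g>M$ elsewhere. We compute

$$
\pm Lw=Kg\mp\big(f(w)-f(y)\big)-mw^{m-1}\varepsilon^2\Delta g\mp m(m-1)w^{m-2}\varepsilon^2|\nabla g|^2 .
$$

Here $\varepsilon|\nabla g|\le g$ and $\varepsilon^2|\Delta g|\le2g$. At a contact point $0<w\le M$, so the second and third terms are at most $Cg$ in absolute value.

For the lower sign, the last term is nonnegative. For the upper sign, $g\le w$, so $w^{m-2}g^2\le M^{m-1}g$. In both cases $\pm Lw\ge(K-C)g$, with $C$ depending only on $f,m,M$. Take $K=C+1$ and apply the contact principle. ∎

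By (4), there is $A>0$ such that $v\le a-\ell$ on $\{\rho\ge A\ell\}$ and $v\ge a+\ell$ on $\{\rho\le-A\ell\}$. Set

$$k=\frac1\mu+\frac4{\min(\beta,\gamma)},\qquad t_1=k\ell,\qquad B=A+(K+c)k+5.$$

Apply Lemma 3 with $(\xi,b)=(a\mp\ell,\pm A\ell)$. Since $Me^{-5\ell/\varepsilon}=M\varepsilon^5\le\varepsilon^4$, we obtain, for $0\le t\le t_1$,

$$
u\le y_0+\varepsilon^4\ \text{ where }d\ge B\ell,\qquad u\ge y_1-\varepsilon^4\ \text{ where }d\le-B\ell. \tag{5}
$$

By (2) and the choice of $k$, at time $t_1$ this gives

$$
u\le\varepsilon^3\ \text{ where }d\ge B\ell,\qquad u\ge1-\varepsilon^3\ \text{ where }d\le-B\ell. \tag{6}
$$

For the same reason,

$$
u\le y_M\le1+\varepsilon^3\qquad\text{on }\overline\Omega\times[t_1,T]. \tag{7}
$$

## 4. Motion

### The wave in the phase plane

Put $D(s)=ms^{m-1}$ and $F(s)=D(s)f(s)$. Define $p>0$ on $(0,1)$ by $(U^m)'=-p(U)$. The wave equation becomes

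$$
p'+F/p=c,\qquad p(0)=p(1)=0. \tag{8}
$$

On $(0,a]$ we have $F\le0$, so $p'\ge c$ and $p(s)\ge cs$. Inserting this in (8) gives $p'\le C$ there.

At the other end, the pair $(U,P)=(U,-(U^m)')$ solves

$$U'=-P/D(U),\qquad P'=f(U)-cP/D(U).$$

The Jacobian at $(1,0)$ has determinant $-\beta/m<0$, so this point is a saddle. The wave lies on its unstable manifold, which is tangent to $(1,-m\lambda)$, where $\lambda$ is the positive eigenvalue. Hence $p$ is $C^1$ up to $s=1$, with negative slope there. In summary,

$$
p'\ge c\ \text{ on }(0,a],\qquad p'(1)<0,\qquad \kappa s(1-s)\le p(s)\le Cs(1-s)\ \text{ on }(0,1). \tag{9}
$$

Extend $p$ to a $C^1$ function on $(0,\infty)$ by setting $p(s)=p'(1)(s-1)$ for $s>1$.

### The tilt

Define

$$q_\pm(s)=p(s)\pm\varepsilon^2(s-a).$$

The key inequality is

$$
\pm\Big(q_\pm'+\frac F{q_\pm}-c\Big)\le\varepsilon^2\qquad\text{wherever } s>0\text{ and }q_\pm(s)>0. \tag{10}
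$$

For $s<1$, equation (8) shows that the left side equals

$$\varepsilon^2\Big(1-\frac{(s-a)F}{p\,q_\pm}\Big),$$

and $(s-a)F\ge0$. For $s\ge1$, only $q_+$ can be positive, and there $q_+'\le\varepsilon^2$ and $F\le0$. This proves (10).

Let $W_\pm(z)$ solve the scalar equation

$$D(W)W'=-q_\pm(W),\qquad W(0)=a,$$

where $W_-$ is continued by $0$ once it reaches $0$.

**Lemma 4.** *The functions $W_\pm:\mathbb R\to[0,2]$ are continuous and nonincreasing. Where positive, they are $C^2$ and satisfy $q_\pm(W_\pm)>0$. For some $Z>0$ independent of $\varepsilon$, they obey the following bounds.*

| | for all $z$ | for $z\le-Z\lvert\ln\varepsilon\rvert$ | for $z\ge Z\lvert\ln\varepsilon\rvert$ |
|---|---|---|---|
| $W_+$ | $>\varepsilon^3$ | $>1+\varepsilon^3$ | $\le\varepsilon$ |
| $W_-$ | $<1-\varepsilon^3$ | $\ge1-\varepsilon$ | $=0$ |

*Proof.* We have $q_\pm(a)>0$, while $q_+(\varepsilon^3)$, $q_+(2)$ and $q_-(1-\varepsilon^3)$ are negative by (9). A nonconstant solution cannot reach a positive zero of $q_\pm$. This gives the qualitative statements and the first column.

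Let $I_+=[\varepsilon,1+\varepsilon^3]$ and $I_-=(0,1-\varepsilon]$. Then

$$q_\pm(s)\ge\kappa\big(s|1-s|+\varepsilon^2\big)\qquad\text{on }I_\pm .$$

Indeed, on $[\varepsilon,1-\varepsilon]$ the tilt is negligible compared with $p$. On the rest of $I_\pm$ the tilt is at least $\kappa\varepsilon^2$, and $p$ either obeys (9) or is $O(\varepsilon^3)$.

So $W_\pm$ crosses all of $I_\pm$ in a $z$-interval that contains $0$ and has length

$$\int_{I_\pm}\frac{D}{q_\pm}\,ds\le C\int_0^2\frac{ds}{s|1-s|+\varepsilon^2}<Z|\ln\varepsilon|$$

for a suitable $Z$. This gives the other two columns. ∎

### The barriers

Put $E=B+Z$ and

$$w_\pm=W_\pm(z_\pm),\qquad z_\pm=\frac{d(x,t)\mp E\ell(1+t)}{\varepsilon}.$$

**Lemma 5.** *We have $w_-<u<w_+$ on $\overline\Omega\times[t_1,T]$.*

*Proof.* At time $t_1$, use (6), (7) and Lemma 4.

- Where $d\ge B\ell$, we have $u\le\varepsilon^3<w_+$. Elsewhere $z_+\le-Z|\ln\varepsilon|$, so $u\le1+\varepsilon^3<w_+$.
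- Where $d\le-B\ell$, we have $u\ge1-\varepsilon^3>w_-$. Elsewhere $z_-\ge Z|\ln\varepsilon|$, so $u>0=w_-$.

Now consider a contact point of $w=w_\pm$ with $u$. Evaluate $q=q_\pm$, $D$ and $F$ at $w$. Then

$$\varepsilon w_t=\frac qD(c\pm E\ell),\qquad \varepsilon\nabla w^m=-q\nabla\rho,\qquad \varepsilon^2\Delta w^m=\frac{qq'}D|\nabla\rho|^2-\varepsilon q\Delta\rho .$$

Therefore

$$
\pm\frac Dq\,Lw=E\ell\ \mp\Big(q'+\frac Fq-c\Big)\ \pm\varepsilon D\Delta\rho\ \pm\big(1-|\nabla\rho|^2\big)q'. \tag{11}
$$

The last term is nonnegative. To see this, suppose $|\nabla\rho|<1$. Then $|d|>r$ by (3), so $|z_\pm|\ge Z|\ln\varepsilon|$. Since $0<w=u\le1+\varepsilon^3$, Lemma 4 forces $w\le\varepsilon$ for the upper sign, and $1-\varepsilon\le w<1$ for the lower sign. In both cases $\pm q'>0$ by (9).

By (10), the right side of (11) is thus at least $E\varepsilon|\ln\varepsilon|-\varepsilon^2-C\varepsilon>0$. The contact principle applies. ∎

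### Proof of Theorem 1

Take $\mathcal C=E(1+T)+Z$. For $t_1\le t\le T$, Lemmas 4 and 5 give $u\le\varepsilon$ where $d\ge\mathcal C\ell$, and $u\ge1-\varepsilon$ where $d\le-\mathcal C\ell$. For $t\le t_1$ we have (5).

Letting $v\to u_0$, we obtain for all $t\in[0,T]$

$$
0\le u^\varepsilon\le y_M,\qquad u^\varepsilon\le y_0+\varepsilon\ \text{ where }d\ge\mathcal C\ell,\qquad u^\varepsilon\ge y_1-\varepsilon\ \text{ where }d\le-\mathcal C\ell .
$$

Parts 1–3 now follow from (2). So does part 4, since $e^{-\beta(t-t^\varepsilon)/\varepsilon}\le\varepsilon$ when $t\ge t^\varepsilon+\ell/\beta$. ∎

## 5. Proof of Proposition 2

Let $b=-(R+K\theta+2)\ell$. By (4), there is a constant $R'>0$ such that $v\le\xi:=a+R'\ell$ on $\{\rho\ge b\}$. At the points in question, $t=\theta\ell$ and $\rho=ct-R\ell\ge-R\ell$. Lemma 3 therefore gives

$$u^\varepsilon\le u\le y(\theta\ell;\xi)+M\varepsilon^2 .$$

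By (1), the increasing function $y(\cdot\,;\xi)$ reaches $1-3\varepsilon$ at time $(\mu^{-1}+\beta^{-1}+o(1))\ell$. For small $\varepsilon$ this is later than $\theta\ell$. Hence $u^\varepsilon\le1-3\varepsilon+M\varepsilon^2<1-2\varepsilon$. ∎

## References

1. M. Alfaro, D. Hilhorst, *Interface dynamics of the porous medium equation with a bistable reaction term*, Asymptot. Anal. 76 (2012); arXiv:1107.3543.
2. M. Alfaro, D. Hilhorst, *Generation of interface for an Allen–Cahn equation with nonlinear diffusion*, arXiv:0909.3503.
3. M. Alfaro, D. Hilhorst, H. Matano, *The singular limit of the Allen–Cahn equation and the FitzHugh–Nagumo system*, J. Differential Equations 245 (2008), 505–565.
4. D. Aronson, M. G. Crandall, L. A. Peletier, *Stabilization of solutions of a degenerate nonlinear diffusion problem*, Nonlinear Anal. 6 (1982), 1001–1022.
5. G. Barles, L. Bronsard, P. E. Souganidis, *Front propagation for reaction-diffusion equations of bistable type*, Ann. Inst. H. Poincaré Anal. Non Linéaire 9 (1992), 479–496.
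6. X. Chen, *Generation and propagation of interfaces for reaction-diffusion equations*, J. Differential Equations 96 (1992), 116–141.
7. E. DiBenedetto, *Continuity of weak solutions to a general porous medium equation*, Indiana Univ. Math. J. 32 (1983), 83–118.
8. Y. Du, A. Gárriz, F. Quirós, *Travelling-wave behaviour in doubly nonlinear reaction-diffusion equations*, arXiv:2009.12959.
9. E. Feireisl, *Front propagation for degenerate parabolic equations*, Nonlinear Anal. 35 (1999), 735–746.
10. P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977), 335–361.
11. K. P. Hadeler, F. Rothe, *Travelling fronts in nonlinear diffusion equations*, J. Math. Biol. 2 (1975), 251–263.
12. D. Hilhorst, R. Kersner, E. Logak, M. Mimura, *Interface dynamics of the Fisher equation with degenerate diffusion*, J. Differential Equations 244 (2008).
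13. Y. Hosono, *Traveling wave solutions for some density dependent diffusion equations*, Japan J. Appl. Math. 3 (1986), 163–196.
14. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
15. J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford Univ. Press, 2007.
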